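\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\RA}{R^*_{\mathfrak A}}
\newcommand{\RD}{R^*_{\mathfrak A,\mathfrak D}}
\newcommand{\RM}{R_{\mathrm{MN}}}
\allowdisplaybreaks

\begin{document}
\title{Coded Caching for Heterogeneous Systems:\\ Exact Trade-offs and the Limits of the Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In cache-aided multicast networks with unequal cache sizes, Ibrahim, Zewail, and Yener determined the delivery load memory trade-off with uncoded placement for three users, and for small or large total memory. Their scheme solves a linear program, and it met their lower bound in all of their numerical experiments. In this paper, we prove that this program is optimal with uncoded placement for all cache sizes if and only if there are at most four users, and we give the four-user trade-off in closed form. For any number of users, we prove that the program is optimal whenever the caches take two distinct sizes, and whenever they are nearly equal. These results use new lower bounds, since the earlier bound is not tight. With five users and three cache sizes, we construct a delivery scheme that beats the program. We also show that coding within each file can beat every uncoded placement by a margin that does not vanish with the library size. One of our bounds holds for arbitrary coded placement, provided that the server encodes only the requested files. In that model, it shows that the Maddah-Ali--Niesen scheme is asymptotically optimal for any number of users as the library grows.
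\end{abstract}

\begin{IEEEkeywords}
Coded caching, heterogeneous cache sizes, uncoded placement, coded placement, index coding.
\end{IEEEkeywords}

\section{Introduction}
Coded caching lets one transmission serve several users, each of which cancels the unwanted terms with data that it stored in advance \cite{MN}. For equal cache sizes and at least as many files as users, the scheme of \cite{MN} is optimal with uncoded placement \cite{WTP,YMA}. With general placement, reference \cite{YMA2} has shown that it is within a factor of $2.00884$ of the optimum, and that it is asymptotically optimal for up to five users as the library grows.

Less is known for unequal caches. Achievable schemes have been proposed in \cite{YG,DY,AOJ}, and references \cite{DY,AOJ} pay particular attention to systems with two cache sizes. Reference \cite{Cao} has solved the two-user problem with general placement. The work closest to ours is that of Ibrahim, Zewail, and Yener \cite{IZY}, who optimize uncoded placement and XOR multicasts by a linear program, and compare the result with a bound based on acyclic index coding. They prove that the two agree for $K=3$ users, and for any $K$ when the total memory is at most one library or at least $K-1$ libraries. Their numerical results suggest agreement in general. The same authors have also found gains from coded placement, which vanish as the library grows \cite{IZY2}.

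In this work, we settle whether the program of \cite{IZY} is always optimal with uncoded placement. We derive two lower bounds and use them to prove optimality for four users (Theorem~\ref{thm_four}), for any number of users with two cache sizes (Theorem~\ref{thm_two}), and for any number of users with nearly equal caches (Theorem~\ref{thm_near}). We then show that optimality fails with five users and three cache sizes (Theorem~\ref{thm_five}), so neither ``four'' nor ``two'' can be increased. Our first bound also covers coded placement (Theorem~\ref{thm_bound} and Corollary~\ref{cor_coded}). We do not determine the trade-off for all cache sizes when $K\ge5$.

\section{System Model}
\textit{Notation:} We write $[n]=\{1,\dots,n\}$, $(x)^+=\max\{x,0\}$, and $W_{[n]}=(W_1,\dots,W_n)$. Let $q(t)=t(t+1)/2$, which is nonnegative for every integer $t$. Sets in subscripts are abbreviated, e.g., $A_{23}$ for $A_{\{2,3\}}$.

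We use the model of \cite{IZY}. A server holds $N\ge K$ independent uniform files $W_1,\dots,W_N$ of $F$ bits each, and broadcasts without errors to $K$ users. The normalized cache sizes are $0\le m_1\le\dots\le m_K\le1$. We put
\begin{equation}
\Sigma_n=\sum_{k=1}^n(n+1-k)\,m_k .
\end{equation}

\begin{definition}
A caching scheme consists of cache contents $Z_k=\varphi_k(W_{[N]})$ of at most $m_kNF$ bits and, for each demand $\bm d\in[N]^K$, a signal $X_{\bm d}=\psi_{\bm d}(W_{d_1},\dots,W_{d_K})$ of at most $RF$ bits. The load $R$ is achievable if every user $k$ can decode $W_{d_k}$ from $(X_{\bm d},Z_k)$ with vanishing error probability as $F\to\infty$. The infimum of the achievable loads is $R^*(\bm m)$.
\end{definition}

We write $\RA$ for the infimum with the uncoded placements $\mathfrak A$ of Section~\ref{sec_scheme} and any delivery, and $\RD$ when the delivery also belongs to the class $\mathfrak D$ defined there. Thus $R^*\le\RA\le\RD$. In converse proofs, entropies are divided by $F$, and the vanishing terms from Fano's inequality are omitted.

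\begin{remark}\label{rem_model}
As in \cite[Definition 2]{IZY}, the signal depends only on the requested files, whereas \cite{MN,YMA2} let it depend on the whole library. Our lower bounds on $R^*$ use this assumption. Those on $\RA$ do not, because with uncoded placement the other files can be revealed to all users.
\end{remark}

We use three known results. First, for equal caches $m_k=\alpha$, the scheme of \cite{MN} belongs to $(\mathfrak A,\mathfrak D)$. Its load interpolates the points $(\alpha,R)=(\frac tK,\frac{K-t}{t+1})$, $t=0,\dots,K$, so it equals
\begin{equation}\label{eq_MN}
\RM(\alpha)=\max_{s\in[K]}\frac{s(K+1)-q(K)\alpha}{q(s)}-1 .
\end{equation}
Second, for $K=3$, \cite[Theorem 4]{IZY} gives
\begin{equation}\label{eq_three}
\RA=\RD=\max\{1-m_1,\ 2-\Sigma_2,\ 3-\Sigma_3,\ (5-\Sigma_3)/3\}.
\end{equation}
Third, suppose that a fraction $a_\cS$ of each file is cached by exactly the users in $\cS$. Then every ordering $k_1,\dots,k_K$ of the users gives the acyclic bound \cite{WTP,YMA}
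\begin{equation}\label{eq_acyclic}
R\ge\sum_{j=1}^K\ \sum_{\cS:\,\cS\cap\{k_1,\dots,k_j\}=\emptyset}a_\cS .
\end{equation}
The lower bound of \cite[Theorem 1]{IZY} is the minimum over placements of the maximum of \eqref{eq_acyclic} over orderings.

\section{Motivational Example}\label{sec_example}
Let $K=N=5$ and $\bm m=[\frac14,\frac14,\frac14,\frac14,\frac12]$.
\begin{enumerate}
\item \underline{The bound of \cite{IZY}:} Take $a_{\{k\}}=a_{\{k,5\}}=1/8$ for $k\in[4]$. With user $5$ in position $1,\dots,5$ of the ordering, \eqref{eq_acyclic} gives $10,12,13,13,12$ eighths. Hence that bound is at most $13/8$.

\item \underline{Our bound:} Let $X_1$ deliver $W_k$ to each user $k$, and let $X_2$ deliver $W_{k+1}$ to each user $k\le4$. With uncoded placement,
\[
(6-k)m_k\ge H(Z_k|W_{[k-1]})\ge H(W_k|X_1,W_{[k-1]})+H(W_{k+1}|X_1,X_2,W_{[k]}),
\]
where the last term is absent for $k=5$. Summing over $k$ gives $4\ge(5-R)+(4-2R)$, i.e., $R\ge5/3$.

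\item \underline{An optimal scheme:} Split each file into parts of sizes $\frac13,\frac12,\frac16$. User $5$ caches the first part, on which the other four users run the scheme of \cite{MN} with $t=1$. On the other two parts, all five users run it with $t=1$ and $t=2$. The load is $\frac12+1+\frac16=\frac53$.
\end{enumerate}
Therefore $\RA=5/3>13/8$, and the bound of \cite{IZY} is not tight even with two cache sizes.

\section{Cache Placement and Delivery Phases}\label{sec_scheme}
In a placement in $\mathfrak A$, every file is cut into subfiles of sizes $a_\cS F$, $\cS\subset[K]$, and the subfile labeled $\cS$ is stored by the users in $\cS$. The constraints are
\begin{equation}\label{eq_place}
\sum_\cS a_\cS=1,\qquad \sum_{\cS\ni k}a_\cS\le m_k,\quad k\in[K].
\end{equation}
In a delivery in $\mathfrak D$, the server sends to each set $\cT$ an XOR of length $v_\cT F$, with one term for each $k\in\cT$. That term may take $u_\cS^\cT F$ bits from subfile $\cS$ of $W_{d_k}$ whenever $\cT\setminus\cS=\{k\}$, since the other users in $\cT$ can cancel those bits. For every user $k$, the constraints are
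\begin{equation}\label{eq_deliver}
\sum_{\cT:\,\cT\setminus\cS=\{k\}}u_\cS^\cT=a_\cS\quad(k\notin\cS),\qquad
\sum_{\cS:\,\cT\setminus\cS=\{k\}}u_\cS^\cT=v_\cT\quad(k\in\cT).
\end{equation}
The load $\RD$ is the minimum of $\sum_\cT v_\cT$ over nonnegative solutions of \eqref{eq_place} and \eqref{eq_deliver}. This is the program of \cite{IZY}, with each unicast trimmed to the bits that are still missing and with an idle variable $v_\emptyset$.

Let $\mathcal C_K$ be the convex cone of vectors $(\Phi,R;\mu_1,\dots,\mu_K)$ for which \eqref{eq_deliver} has a nonnegative solution with $\sum a_\cS=\Phi$, $\sum v_\cT=R$, and $\sum_{\cS\not\ni k}a_\cS\ge\mu_k$ for all $k$. Then $\RD(\bm m)\le R$ if and only if $(1,R;\bm1-\bm m)\in\mathcal C_K$. The following exchange of packets and signals is familiar from the hypergraph description of caching schemes \cite{SZG}.

\begin{proposition}\label{prop_mirror}
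If $(\Phi,R;\bm\mu)\in\mathcal C_K$, then $(R,\Phi;\bm\mu)\in\mathcal C_K$.
\end{proposition}
\begin{proof}
Replace each pair $(\cS,\cT)$ by $([K]\setminus\cT,[K]\setminus\cS)$. This preserves $\cT\setminus\cS$ and exchanges the two equations in \eqref{eq_deliver}. These equations also give $\sum_{\cS\not\ni k}a_\cS=\sum_{\cT\ni k}v_\cT$.
\end{proof}

\section{Formulation and Results}
In this section, we first state the two lower bounds. Next, we give the cases in which the linear program is optimal, and then the five-user systems in which it is not.

\subsection{Lower Bounds}
The first bound extends the argument of Section~\ref{sec_example} to $s$ demands and weighted users.

\begin{theorem}\label{thm_bound}
Let $n\in[K]$, let $s,c_1,\dots,c_{n+1}$ be positive integers, and put $\bar c_j=c_{j+1}+\dots+c_{n+1}$. If $N\ge\bar c_1$, then
\begin{equation}\label{eq_bound}
q(s)\big(\RA(\bm m)+1\big)\ge\sum_{j=1}^{n+1}\Big(sc_j-\binom{c_j}2\Big)-\sum_{j=1}^nc_j\bar c_jm_j .
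\end{equation}
The same inequality holds for $R^*(\bm m)$, with $m_j$ on the right replaced by $Nm_j/(N-\bar c_1+\bar c_j)$.
\end{theorem}
The proof is given in Appendix~\ref{app_bound}. With all $c_j=1$, the bound reads
\begin{equation}\label{eq_unit}
\RA(\bm m)\ge\frac{s(n+1)-\Sigma_n}{q(s)}-1 .
\end{equation}
The use of several demands in one entropy inequality follows \cite{MN,GR,YMA2}. The weights are modeled on the hypermetric inequalities for the correlation polytope \cite{DL}.

The second bound concerns a fixed uncoded placement. As in \cite{BKL}, submodularity of entropy takes it beyond the acyclic bound.

\begin{lemma}\label{lem_rank}
Let $n<K$ and $L=K-n$. Assign an integer rank $\rho(\cH)\ge0$ to each $\cH\subset[n]$. Let $\beta,p_1,\dots,p_n$ be nonnegative nonincreasing functions of the rank, with $\beta(\rho(\cH))+\sum_{j\in\cH}p_j(\rho(\cH))\le\kappa$ for all $\cH$. Then every delivery for the placement $\bm a$ satisfies
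\begin{equation}\label{eq_rank}
\kappa R\ge\sum_\cS a_\cS\Big(\sum_{j\in[n]\setminus\cH}p_j\big(\rho(\cH\cup\{j\})\big)+\frac{L-l}{l+1}\,\beta\big(\rho(\cH)\big)\Big),
\end{equation}
where $\cH=\cS\cap[n]$ and $l=|\cS\setminus[n]|$.
\end{lemma}
The proof is given in Appendix~\ref{app_rank}.

\subsection{Special Cases}
We begin with four users and arbitrary cache sizes.

\begin{theorem}\label{thm_four}
For $K=4$ and $N\ge4$, both $\RA(\bm m)$ and $\RD(\bm m)$ equal
\begin{align}\label{eq_four}
\max\Big\{&1-m_1,\ 2-\Sigma_2,\ 3-\Sigma_3,\ 4-\Sigma_4,\ \frac{5-\Sigma_3}3,\ \frac{7-\Sigma_4}3,\ \frac{9-\Sigma_4}6,\nonumber\\
&\frac{8-4m_1-\Sigma_4}3,\ \frac{11-4m_1-\Sigma_4}6\Big\}.
\end{align}
\end{theorem}
The proof is given in Appendix~\ref{app_four}.

Next, let $n\ge1$ users have cache size $\alpha$ and let $L=K-n\ge1$ users have cache size $\alpha'$. For a probability distribution $\pi(i,l)$ on $\{0,\dots,n\}\times\{0,\dots,L\}$, put $x_0=0$ and
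\[
x_i=\frac{n-i+1}i\sum_l\pi(i-1,l)\quad(i\ge1),\qquad y_i=\sum_l\frac{L-l}{l+1}\,\pi(i,l).
\]
Define
\begin{equation}\label{eq_Lambda}
\Lambda(\alpha,\alpha')=\min\Big\{\sum_{i=0}^n\max\{x_i,y_i\}:\ \mathbb E_\pi i=n\alpha,\ \mathbb E_\pi l=L\alpha'\Big\},
\end{equation}
which is a linear program with $O(K^2)$ variables.

\begin{theorem}\label{thm_two}
For any $K$, $N\ge K$, and $m_1=\dots=m_n=\alpha\le\alpha'=m_{n+1}=\dots=m_K$,
\[
\RA(\bm m)=\RD(\bm m)=\Lambda(\alpha,\alpha').
\]
\end{theorem}
The proof is given in Appendix~\ref{app_two}. The next theorem allows $K$ distinct cache sizes.

\begin{theorem}\label{thm_near}
Let $s\in[K-1]$, $N\ge K$, and $\Delta=\sum_k(K+1-k)(m_k-m_1)$. If
\begin{equation}\label{eq_near}
(s-1)\Big(1+\frac\Delta{K-s}\Big)\le Km_1\le s-\Delta,
\end{equation}
then $\RA(\bm m)=\RD(\bm m)=\dfrac{s(K+1)-\Sigma_K}{q(s)}-1$.
\end{theorem}
\begin{proof}
\textbf{Achievability:} Put $\alpha=\frac{s-1}{K-1}$. For $L\in[K-1]$, let $\bm m^{(L)}$ have its first $n=K-L$ entries equal to $\alpha$ and the others equal to $\alpha+(1-\alpha)/q(L)$. At this point $\Sigma_K=s+K(s-1)/2$, so the claimed load is $(K-s)/s$. With $t=s-i$, let
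\[
\sum_l\pi(i,l)=\binom ni\binom{L-1}{t-1}\Big/\binom{K-1}{s-1}.
\]
Given $i$, let $l=t$ with probability $\frac{t+1}{L+1}$ and $l=t-1$ otherwise. Since $i$ is hypergeometric, $\mathbb Ei=n\alpha$ and $\mathbb Et=1+(L-1)\alpha$. Hence $\mathbb El=L\alpha+\frac{2(1-\alpha)}{L+1}$, and $\pi$ is feasible in \eqref{eq_Lambda}. Both $x_i$ for $i\ge1$ and $y_i$ for $i<s$ equal $\binom ni\binom{L-1}{s-i}/\binom{K-1}{s-1}$, while $y_i=0$ for $i\ge s$. By Theorem~\ref{thm_two}, the load $\binom{K-1}s/\binom{K-1}{s-1}=(K-s)/s$ is achieved at $\bm m^{(L)}$.

Now put $\theta_L=q(L)(m_{K-L+1}-m_{K-L})/(1-\alpha)$ and $\theta=\sum_L\theta_L=\Delta/(1-\alpha)$. Then $\bm m=\sum_L\theta_L\bm m^{(L)}+(m_1-\theta\alpha)\bm1$, and \eqref{eq_near} says that
\[
(1-\theta)(s-1)\le K(m_1-\theta\alpha)\le(1-\theta)s .
\]
So $\bm m$ is a convex combination of the $\bm m^{(L)}$, $\frac{s-1}K\bm1$, and $\frac sK\bm1$. The claimed load is affine in $\bm m$ and is achieved at each of these points, so memory sharing achieves it at $\bm m$.

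\textbf{Converse:} Take $n=K$ in \eqref{eq_unit}.
\end{proof}

\begin{corollary}\label{cor_coded}
For $K\le4$, for equal caches, and under \eqref{eq_near}, we have
\[
\RD(\bm m)-\frac{K(K-1)}{N-K+1}\le R^*(\bm m)\le\RD(\bm m).
\]
\end{corollary}
\begin{proof}
In each case, an instance of \eqref{eq_bound} with $\bar c_1\le K$ is tight. Write it as $\RD=\lambda_0-\sum_j\lambda_jm_j$. Its validity at $\bm m=\bm0$ gives $\lambda_0\le K$, so $\sum_j\lambda_jm_j\le K$. The version for $R^*$ multiplies each $m_j$ by at most $1+\frac{K-1}{N-K+1}$.
\end{proof}

\begin{remark}
For equal caches, the scheme of \cite{MN} is therefore asymptotically optimal as $N\to\infty$ for every $K$. Reference \cite{YMA2} proves this for $K\le5$, with the more general encoders of Remark~\ref{rem_model}.
\end{remark}

\subsection{Comparison with More General Schemes}
From five users on, restricting the delivery to $\mathfrak D$ and restricting the placement to $\mathfrak A$ can each increase the load, however large the library is.

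\begin{theorem}\label{thm_five}
Let $N\ge K\ge5$, and let $m_k=1$ for $k>5$.
\begin{enumerate}
\item If $[m_1,\dots,m_5]=\frac1{70}[28,32,32,41,41]$, then $\RA\le\frac{59}{70}<\frac{27}{32}\le\RD$.
\item If $[m_1,\dots,m_5]=\frac1{50}[20,23,23,29,29]$, then $R^*\le\frac{21}{25}$ and $\RA\ge\frac{21}{25}+\epsilon$, where $\epsilon>0$ does not depend on $N$. Moreover, $R^*\to\frac{21}{25}$ as $N\to\infty$.
\end{enumerate}
\end{theorem}
The schemes are given in Section~\ref{sec_num}, and the lower bounds are proved in Appendix~\ref{app_five}. Together with \eqref{eq_three} and Theorem~\ref{thm_four}, the first part shows that $\RA(\bm m)=\RD(\bm m)$ holds for all $\bm m$ if and only if $K\le4$.

\section{Numerical Examples}\label{sec_num}
Let users $1,\dots,5$ request $A,B,C,D,E$, which need not be distinct. Both examples use the signals in Table~\ref{tab_signals}. Each term stands for one packet of the indicated subfile, and a different packet is taken at each occurrence.

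\begin{table}[h]
\centering
\caption{Number of signals of each form}\label{tab_signals}
\begin{tabular}{|l|c|c|}\hline
Form & Example \ref{ex_a} & Example \ref{ex_b}\\\hline
$A_{23}\oplus B_{13}\oplus C_{12}$ & 14 & 5\\
$A_{245}\oplus B_{14}\oplus D_{12}$,\quad $A_{245}\oplus B_{15}\oplus E_{12}$ & 13 each & 5 each\\
$A_{345}\oplus C_{14}\oplus D_{13}$,\quad $A_{345}\oplus C_{15}\oplus E_{13}$ & 14 each & 5 each\\
$A_{245}\oplus D_{15}\oplus E_{14}$ & 8 & 3\\
$A_{345}\oplus D_{15}\oplus E_{14}$ & 6 & 2\\
$B_{345}\oplus C_{245}\oplus D_{23}$,\quad $B_{345}\oplus C_{245}\oplus E_{23}$ & 16 each & 6 each\\\hline
Total & 114 & 42\\\hline
\end{tabular}
\end{table}

\begin{example}\label{ex_a}
Let $\bm m=\frac1{70}[28,32,32,41,41]$.

\underline{Placement phase}: Each file $W$ has $140$ packets. There are $14$ in each of $W_{12},W_{13},W_{14},W_{15}$, $16$ in $W_{23}$, and $34$ in each of $W_{245},W_{345}$.

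\underline{Delivery phase}: After Table~\ref{tab_signals}, two packets remain in each of $A_{23},B_{345},C_{245}$, and one in each of $B_{14},D_{12},B_{15},E_{12}$. The server sends
\[
Y=A_{23}\oplus B_{14}\oplus D_{12},\qquad Y'=B_{14}\oplus D_{12}\oplus B_{345}\oplus C_{245}.
\]
User $1$ decodes from $Y$, user $4$ from $Y'$, and user $3$ from $Y\oplus Y'$. User $2$ obtains $B_{14}$ from $Y$ and then $B_{345}$ from $Y'$. This is a cycle code of index coding \cite{NTZ}, applied to sums of packets. A second pair, with $B_{15},E_{12}$ in place of $B_{14},D_{12}$, completes the delivery. The load is $118/140=59/70$.
\end{example}

\begin{example}\label{ex_b}
Let $\bm m=\frac1{50}[20,23,23,29,29]$.

\underline{Placement phase}: Each file has $50$ packets, in the same subfiles as above, with sizes $5,6,12$ in place of $14,16,34$. Fix a packet $W'$ of $W_{245}$ and a packet $W''$ of $W_{23}$. For every file, user $5$ stores $W'\oplus W''$ instead of $W'$.

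\underline{Delivery phase}: Table~\ref{tab_signals} has one slot too few for $A_{23}$ and one too many for $A_{245}$. We omit $A''$. The spare slot, taken in a signal $A_{245}\oplus B_{15}\oplus E_{12}$, carries $A'\oplus A''$, which users $2$ and $5$ can cancel. We put $A'$ and $C'$ in signals that contain no packet of $E$, so user $5$ never has to cancel them. User $1$ recovers $A''$ from $A'$ and $A'\oplus A''$. User $5$ recovers $E'$ from its cache after receiving $E''$. The load is $42/50=21/25$.
\end{example}

\section{Conclusion}
We have shown that the linear program of \cite{IZY} gives the exact trade-off with uncoded placement for four users, for two cache sizes, and for nearly equal caches, and that it can be beaten with five users and three cache sizes. The general trade-off for $K\ge5$ remains open, and its solution will need delivery schemes outside $\mathfrak D$. We also do not know whether Corollary~\ref{cor_coded} holds when the signals may depend on files that nobody has requested.

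\appendices
\section{Proof of Theorem \ref{thm_bound}: Lower Bound with General Placement}\label{app_bound}
Put $o_j=\bar c_1-\bar c_j$, so that $o_1=0$ and $o_j-o_{j-1}=c_j$. For $\tau\in[s]$, consider the demand in which each user $j\le n$ with $\tau\le\bar c_j$ requests file $o_j+\tau$, and all other users request file $1$. Let $X_\tau$ be its signal. Every $X_\tau$ is a function of $W_{[\bar c_1]}$. The chain rule in the order $X_1,W_{o_j+1},X_2,W_{o_j+2},\dots$ therefore gives
\begin{align}
I_j\triangleq I(Z_j;W_{[\bar c_1]}|W_{[o_j]})
&\ge\sum_{\tau\le\min\{s,\bar c_j\}}I(Z_j;W_{o_j+\tau}|X_{[\tau]},W_{[o_j+\tau-1]})\nonumber\\
&=\sum_{\tau\le\min\{s,\bar c_j\}}H(W_{o_j+\tau}|X_{[\tau]},W_{[o_j+\tau-1]}),\label{eq_chain}
\end{align}
where the equality holds because $(Z_j,X_\tau)$ determines $W_{o_j+\tau}$.

For $f\in[\bar c_1]$, put $\eta_{f,\tau}=I(W_f;X_\tau|X_{[\tau-1]},W_{[f-1]})$. Then $\sum_f\eta_{f,\tau}\le R$. For fixed $f$, the intervals $J_{f,j}=\{f-o_j,\dots,f-o_j+c_j-1\}$, $j\in[n]$, are disjoint and consecutive. Let $w_{f,j}=|J_{f,j}\cap[s]|$ if $f>o_j$, and $w_{f,j}=0$ otherwise. We have $w_{f,j}\le c_j$, and $w_{f,j}=0$ unless $f-o_j\in[s]$. By \eqref{eq_chain},
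\[
\sum_jc_jI_j\ge\sum_{f,j}w_{f,j}\Big(1-\sum_{\tau\le f-o_j}\eta_{f,\tau}\Big)\ge\sum_{f,j}w_{f,j}-q(s)R .
\]
For the last step, the intervals that contribute to the coefficient of $\eta_{f,\tau}$ start at $\tau$ or later, so that coefficient is at most $s-\tau+1$.

Each $f$ can be written uniquely as $o_k+h$ with $k\in[n]$ and $h\in[c_{k+1}]$. The intervals $J_{f,j}$ with $j\le k$ cover $\{h,\dots,f+c_1-1\}$. Hence $\sum_jw_{f,j}\ge s-(h-1)-(s-c_1-f+1)^+$, and
\[
\sum_{f,j}w_{f,j}\ge s\bar c_1-\sum_{j=2}^{n+1}\binom{c_j}2-q(s-c_1)=\sum_{j=1}^{n+1}\Big(sc_j-\binom{c_j}2\Big)-q(s).
\]

It remains to bound $I_j$. With uncoded placement, $I_j\le\bar c_jm_j$. With general placement, we average the argument over all orderings of the $N$ files. Since the files are independent, the average of $I(Z_j;W_f|W_{[f-1]})$ is nondecreasing in $f$. Its sum over $o_j<f\le N$ is at most $Nm_j$. So the average of $I_j$ is at most $\bar c_jNm_j/(N-o_j)$. \hfill$\square$

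\section{Proof of Lemma \ref{lem_rank}}\label{app_rank}
Fix distinct demands, with signal $X$. A \emph{message} $e=(k,\cS)$, $k\notin\cS$, is subfile $\cS$ of $W_{d_k}$. Put $\cH_e=(\cS\cup\{k\})\cap[n]$, and give $e$ the rank of $\cH_e$. List the messages by nonincreasing rank. Let $\eta_e$ be the mutual information between $X$ and $e$, given the earlier messages and all library bits that are in no message. Then $\sum_e\eta_e\le R$. Let $\Omega_t$ be the set of messages of rank at most $t$, and let $Y_t$ be the rest of the library.

For $j\in[n]$, let $\Omega_{t,j}=\{e\in\Omega_t:j\in\cH_e\}$. These are the messages in $\Omega_t$ that user $j$ wants or caches. The cached ones and $Y_t$ determine $Z_j$. Independence of the messages and decodability give
\begin{equation}\label{eq_front}
\sum_{e\in\Omega_{t,j}}\eta_e\ge I(X;\Omega_{t,j}|Y_t)\ge\sum_{\cS:\,(j,\cS)\in\Omega_t}a_\cS .
\end{equation}

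Next, order the last $L$ users uniformly at random. Keep the messages $(k,\cS)\in\Omega_t$ with $k>n$ for which $k$ precedes every user in $\cS\setminus[n]$. Given $X$ and all other library bits, the kept messages can be decoded user by user in that order. Their total size is thus at most $H(X|Y_t)$. Taking expectations,
\begin{equation}\label{eq_tail}
\sum_{e\in\Omega_t}\eta_e=H(X|Y_t)\ge\sum_{(k,\cS)\in\Omega_t,\ k>n}\frac{a_\cS}{|\cS\setminus[n]|+1}.
\end{equation}

Set $\beta$ and all $p_j$ to zero beyond the largest rank. Multiply \eqref{eq_front} by $p_j(t)-p_j(t+1)$ and \eqref{eq_tail} by $\beta(t)-\beta(t+1)$, and add all these inequalities. Each $\eta_e$ has coefficient at most $\kappa$, and the right side is that of \eqref{eq_rank}. \hfill$\square$

\section{Proof of Theorem \ref{thm_four}: Four Users}\label{app_four}
\textbf{Achievability:} Put $\Phi=1$ and $\mu_k=1-m_k$, and let $R$ be given by \eqref{eq_four}. Define
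\begin{align*}
y&=R-\mu_1, & \sigma_3&=\Phi+6R-4\mu_1-3\mu_2-2\mu_3-\mu_4,\\
\sigma_1&=\Phi+R-2\mu_1-\mu_2, & \sigma_4&=3\Phi+3R-4\mu_1-3\mu_2-2\mu_3-\mu_4,\\
\sigma_2&=\Phi+3R-3\mu_1-2\mu_2-\mu_3, & \sigma_5&=3\Phi+6R-8\mu_1-3\mu_2-2\mu_3-\mu_4 .
\end{align*}
By \eqref{eq_four} and $m_1\ge0$, these are nonnegative, also with $\Phi$ and $R$ exchanged. Put $g=\Phi-R$ and $\delta_k=\mu_k-\mu_{k+1}$, where $\mu_5=0$. By Proposition~\ref{prop_mirror}, it suffices to show that $\mathcal C_4$ contains every vector at which the eleven linear forms $g,y,\delta_1,\dots,\delta_4,\sigma_1,\dots,\sigma_5$ are nonnegative. We use the identities
\begin{align}
\sigma_2&=2\sigma_1-g+\delta_1+\delta_2, & \sigma_3&=2\sigma_2-\sigma_1+y+\delta_1+\delta_2+\delta_3,\label{eq_id1}\\
\sigma_4&=3\sigma_1+2\delta_1+2\delta_2-\delta_4, & \sigma_5&=3\sigma_1+\sigma_2-g-y+2\delta_2+\delta_3 .\label{eq_id2}
\end{align}

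\begin{table}[h]
\centering
\caption{Four points of $\mathcal C_4$}\label{tab_four}
\begin{tabular}{|l|l|l|l|}\hline
$(\Phi,R;\bm\mu)$ & Packets & Signals & Nonzero forms\\\hline
$P_1=(6,4;3,3,3,3)$ & all pairs & as in \cite{MN} & $g,y,\delta_4,\sigma_1$\\\hline
$P_2=(5,4;3,3,2,2)$ & $13,14,23,24,34$ & $A_{23}\oplus B_{13}$, $A_{34}\oplus C_{14}\oplus D_{13}$, & $g,y,\delta_2,\delta_4,\sigma_3$\\
 & & $A_{24}\oplus B_{14}$, $B_{34}\oplus C_{24}\oplus D_{23}$ & \\\hline
$P_3=(4,4;3,2,2,2)$ & $1,23,24,34$ & $A_{23}\oplus B_1$, $A_{34}\oplus C_1$, $A_{24}\oplus D_1$, & $y,\delta_1,\delta_4,\sigma_2,\sigma_3$\\
 & & $B_{34}\oplus C_{24}\oplus D_{23}$ & \\\hline
$P_4=(9,8;6,5,5,2)$ & $14$ three times, & once: $A_{23}\oplus B_{14}$, $A_{23}\oplus C_{14}$; & $g,y,\delta_1,\delta_3,\delta_4,\sigma_3$\\
 & $23,24,34$ twice & twice: $A_{24}\oplus B_{14}$, $A_{34}\oplus C_{14}$, & \\
 & & \phantom{twice:} $B_{34}\oplus C_{24}\oplus D_{23}$ & \\\hline
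\end{tabular}
\end{table}

Subtract in turn the largest multiples of $P_1,\dots,P_4$ in Table~\ref{tab_four} that keep all eleven forms nonnegative. At the remainder, at least one form from each row of the table vanishes. Suppose that $g,y,\delta_4>0$ there. Row $1$ gives $\sigma_1=0$, so $\sigma_3>0$ by \eqref{eq_id1}. Row $2$ gives $\delta_2=0$, so $\delta_1=\sigma_2+g>0$. Rows $3$ and $4$ then give $\sigma_2=\delta_3=0$. By \eqref{eq_id2}, $\sigma_5=-g-y<0$, a contradiction. Three cases remain for the remainder.
\begin{itemize}
\item $\delta_4=0$. User $4$ caches everything. Since $g,y,\sigma_1,\sigma_2\ge0$, the other users are served by \eqref{eq_three}.

\item $y=0$. Put $\Phi'=\Phi-\mu_1$. We have $R=\mu_1\ge\mu_2$, and $\sigma_1,\sigma_2,\sigma_3,\sigma_5\ge0$ read
\[
\Phi'\ge\mu_2,\qquad\Phi'+R\ge2\mu_2+\mu_3,\qquad\min\{\Phi'+3R,\,3\Phi'+R\}\ge3\mu_2+2\mu_3+\mu_4 .
\]
By \eqref{eq_three}, $(\Phi',R;\mu_2,\mu_3,\mu_4)\in\mathcal C_3$. Run this scheme for users $2,3,4$ on a part of size $\Phi'$, which user $1$ caches entirely. The rest of each file has size $R$ and is cached by users $2,3,4$. XOR that part of $W_{d_1}$ onto the signals.

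\item $g=0$. The forms $(\sigma_1,\delta_1,\delta_2,\delta_3,\delta_4)$ are coordinates on this subspace. Let $P_i'$ be the image of $P_i$ under Proposition~\ref{prop_mirror}. The points $P_1+P_1'$, $P_3$, and $P_2+P_2'$ have coordinates $(2,0,0,0,6)$, $(0,1,0,0,2)$, and $(0,0,2,0,4)$. By \eqref{eq_id2}, $\delta_4\le3\sigma_1+2\delta_1+2\delta_2$. We can therefore subtract multiples of these points until $\delta_4=0$, keeping all five coordinates nonnegative. Then $y=(\sigma_1+\mu_2)/2\ge0$, and $\sigma_2\ge0$ by \eqref{eq_id1}, so the first case applies.
\end{itemize}

\textbf{Converse:} The first seven terms of \eqref{eq_four} are instances of \eqref{eq_unit}. The last two are \eqref{eq_bound} with $\bm c=(2,1,1,1,1)$ and $s=2,3$. \hfill$\square$

\section{Proof of Theorem \ref{thm_two}: Two Cache Sizes}\label{app_two}
\subsection{A Dual Solution}
The function $\Lambda$ is convex and piecewise linear on $[0,1]^2$. Fix a point $(\alpha,\alpha')$ and an optimal $\pi$ in \eqref{eq_Lambda}. Choose $\kappa>0$, $\lambda$, and $\lambda'$ such that this point minimizes
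\begin{equation}\label{eq_lagr}
\kappa\Lambda(\alpha,\alpha')+\lambda n\alpha+\lambda'L\alpha'
\end{equation}
over the square, and call the minimum $\lambda_0$. Define
\[
V(b)=\min_{l\in\{0,\dots,L\}}\Big\{\frac{L-l}{l+1}\,b+\lambda'l\Big\},\qquad
e_i(b,b')=\frac{n-i}{i+1}(\kappa-b')+V(b)+\lambda i-\lambda_0 .
\]
The function $V$ is concave and nondecreasing. For $0\le i\le n$, $e_i$ is nondecreasing in $b$ and nonincreasing in $b'$.

Since $\kappa\max\{x,y\}=\max_{0\le b\le\kappa}((\kappa-b)x+by)$, the minimax theorem provides $b_1,\dots,b_n\in[0,\kappa]$ such that, with $b_0=\kappa$ and $b_{n+1}=0$,
\begin{equation}\label{eq_dual}
\varepsilon_i\triangleq e_i(b_i,b_{i+1})\ge0,\qquad i=0,\dots,n .
\end{equation}
Conversely, for any values of the parameters, \eqref{eq_dual} implies that \eqref{eq_lagr} is at least $\lambda_0$ on the square. By complementary slackness,
\begin{equation}\label{eq_cs}
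\pi(i,l)>0\quad\Longrightarrow\quad\varepsilon_i=0\text{ and $l$ attains the minimum in }V(b_i).
\end{equation}

Let $i^*$ be the least $i$ in the support of $\pi$. For $i=1,\dots,i^*$ in turn, raise $b_i$ until $\varepsilon_{i-1}=0$ or $b_i=\kappa$. For $i=n,\dots,i^*+1$ in turn, lower $b_i$ until $\varepsilon_i=0$ or $b_i=0$. These steps preserve \eqref{eq_dual}, and hence \eqref{eq_cs}. Afterwards,
\begin{equation}\label{eq_normal}
\varepsilon_i>0\quad\Longrightarrow\quad(i<i^*\text{ and }b_{i+1}=\kappa)\ \text{ or }\ (i>i^*\text{ and }b_i=0).
\end{equation}

\subsection{Converse}
We show that $b_i$ and $p_i\triangleq(\kappa-b_i)/i$, $i\in[n]$, are nonincreasing in $i$.

Suppose that $b_i<b<b_{i+1}$, so that $i<n$. Since $b_0>b>b_{n+1}$, there is an index $k$ on each side of $i$ with $b_k\ge b\ge b_{k+1}$. At both, $e_k(b,b)\le\varepsilon_k=0$ by \eqref{eq_normal}. But $e_i(b,b)>\varepsilon_i\ge0$, which contradicts the convexity of $k\mapsto e_k(b,b)$.

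Suppose next that $p_i<p<p_{i+1}$ with $1\le i<n$. Then $b_i>b_{i+1}\ge0$ and $b_{i+1}<\kappa$, so $\varepsilon_i=0$. The concave function
\[
h(k)=(n-k)p+V(\kappa-kp)+\lambda k-\lambda_0
\]
satisfies $h(i)<\varepsilon_i=0$. With the conventions $p_0=\infty$ and $p_{n+1}=0$, there is an index $k$ on each side of $i$ with $p_k\ge p\ge p_{k+1}$. At both, $h(k)\ge\varepsilon_k\ge0$, which contradicts concavity.

Now apply Lemma~\ref{lem_rank} with $\rho(\cH)=|\cH|$ and $\beta(i)=b_i$, giving each user in $[n]$ the weight $p_{\max\{i,1\}}$ at rank $i$. We may assume that the caches are full, since filling them cannot increase the load. By \eqref{eq_rank} and \eqref{eq_dual},
\[
\kappa\RA\ge\lambda_0-\lambda n\alpha-\lambda'L\alpha'=\kappa\Lambda(\alpha,\alpha').
\]

\subsection{Achievability}
\textit{Step 1: A sufficient condition.} We claim that $\RD\le\sum_i\max\{x_i,y_i\}$ if
\begin{equation}\label{eq_mono}
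\pi(i,l)>0,\quad\pi(i+1,l')>0,\quad l'<L\qquad\Longrightarrow\qquad l'<l .
\end{equation}
Spread $\pi(i,l)$ evenly over the sets $\cS$ with $|\cS\cap[n]|=i$ and $|\cS\setminus[n]|=l$. Fix $\cH\subset[n]$ with $|\cH|=i$. For each nonempty $\cG\subset[K]\setminus[n]$, send a signal for $\cH\cup\cG$ that XORs, over $k\in\cG$, the subfiles $\cH\cup\cG\setminus\{k\}$ of $W_{d_k}$. These signals have total length $y_i/\binom ni$. As $\cH$ varies, they serve the last $L$ users completely. Add a blank signal of length $(x_i-y_i)^+/\binom ni$ for $\cG=\emptyset$.

A user $j\in\cH$ needs the subfiles with $\cS\cap[n]=\cH\setminus\{j\}$, of total size $x_i/\binom ni$. By \eqref{eq_mono}, $|\cS\setminus[n]|\ge|\cG|$ for every such subfile and every signal of positive length. Divide each subfile among the values of $|\cG|$, in proportion to the total length of the signals with that value. Divide each share equally among the sets $\cG\subset\cS\setminus[n]$ of that size, and XOR the pieces onto the corresponding signals. By symmetry, each $j\in\cH$ fills the same fraction $x_i/\max\{x_i,y_i\}$ of every signal. Any unfilled part is a signal for $\cG$ alone. This delivery belongs to $\mathfrak D$, which proves the claim.

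Since $\RD$ is convex, it now suffices to prove $\RD\le\Lambda$ on the diagonal $\alpha=\alpha'$, and to prove \eqref{eq_mono} at the vertices of the epigraph of $\Lambda$ that have $\alpha<\alpha'$.

\textit{Step 2: A comparison polynomial.} Put $r=L+1$ and $\lambda^*=r+(n-1)/2$, and suppose that $\lambda'=r/2$. For an integer $t$,
\[
\frac{L-l}{l+1}\,q(t)+\lambda'l=rt-q(t)+\frac{r(t-l)(t-l-1)}{2(l+1)} .
\]
Hence $V(q(t))\ge rt-q(t)$, with equality for $0\le t\le r$. Comparing consecutive values of $l$ shows that a minimizer $l$ in $V(b)$, $b\ge0$, satisfies
\begin{equation}\label{eq_minimizer}
b\ge q(l),\qquad\text{and}\qquad b\le q(l+1)\ \text{ if }l<L .
\end{equation}
For an integer $z$, define
\[
Q_z(k)=(n-k)\big(\kappa-q(z-k-1)\big)+(k+1)\big(r(z-k)-q(z-k)+\lambda k-\lambda_0\big).
\]
The cubic terms cancel, and the coefficient of $k^2$ is $\lambda-\lambda^*$. Moreover, $Q_z(-1)=(n+1)(\kappa-q(z))$, and for $0\le k\le n$,
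\begin{equation}\label{eq_Q}
Q_z(k)\le(k+1)\,e_k\big(q(z-k),q(z-k-1)\big),\quad\text{with equality if }0\le z-k\le r .
\end{equation}

\textit{Step 3: The diagonal.} For $s\in[K]$, take $\kappa=q(s)$, $\lambda=\lambda^*$, $\lambda'=r/2$, and $\lambda_0=s(K+1)-q(s)$. Then $Q_s$ is affine and vanishes at $-1$ and $0$, so it is zero. The sequence $b_k=q((s-k)^+)$, $k\le n$, satisfies \eqref{eq_dual}. This follows from \eqref{eq_Q} for $k<s$, and from $q\ge0$ and $V(0)=0\ge r(s-k)-q(s-k)$ for $k\ge s$. Since $L\lambda'=q(L)$ and $n\lambda^*+q(L)=q(K)$, comparison with \eqref{eq_MN} gives
\[
\Lambda(\alpha,\alpha')\ge\RM(\bar\alpha),\qquad\bar\alpha\triangleq\frac{n\lambda^*\alpha+q(L)\alpha'}{q(K)} .
\]
In particular, $\RD\le\Lambda$ on the diagonal. The converse gives $\Lambda(\bar\alpha,\bar\alpha)\le\RM(\bar\alpha)$, so we also have
\begin{equation}\label{eq_diag}
\Lambda(\alpha,\alpha')\ge\Lambda(\bar\alpha,\bar\alpha).
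\end{equation}

\textit{Step 4: The vertices.} Consider a vertex with $\alpha<\alpha'$. If $\alpha'=1$, then \eqref{eq_mono} is vacuous, so let $\alpha'<1$. The pairs $(\lambda/\kappa,\lambda'/\kappa)$ for which the vertex minimizes \eqref{eq_lagr} form a set with nonempty interior. All of them have $\lambda'\ge0$, because $\Lambda$ is nonincreasing in $\alpha'$. We may thus choose and scale them so that $\lambda'=r/2$ and $\lambda\ne\lambda^*$. Comparing \eqref{eq_lagr} at the vertex and at $(\bar\alpha,\bar\alpha)$, and using \eqref{eq_diag}, we get
\[
\lambda n(\bar\alpha-\alpha)\ge q(L)(\alpha'-\bar\alpha)=\lambda^*n(\bar\alpha-\alpha).
\]
Hence $\lambda>\lambda^*$, and every $Q_z$ is strictly convex. Take the sequence $b_k$ satisfying \eqref{eq_dual}--\eqref{eq_normal} for these parameters.

Suppose that \eqref{eq_mono} fails at $i,l,l'$, so that $l\le l'<L$. Put $z=i+l+1$. By \eqref{eq_cs} and \eqref{eq_minimizer}, $b_i\le q(z-i)$ and $b_{i+1}\ge q(z-i-1)$. The equality case of \eqref{eq_Q} gives $Q_z(i)\ge0$. We now find a point on each side of $i$ at which $Q_z\le0$, which contradicts strict convexity.
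\begin{itemize}
\item If $\kappa\le q(z)$, then $Q_z(-1)\le0$. Otherwise $b_0>q(z)$, so some $k<i$ has $b_k>q(z-k)$ and $b_{k+1}\le q(z-k-1)<\kappa$. By \eqref{eq_Q} and \eqref{eq_normal}, $Q_z(k)\le(k+1)\varepsilon_k=0$.
\item Let $k>i$ be the least index with $b_{k+1}\le q(z-k-1)$. It exists because $b_{n+1}=0$, and it satisfies $b_k\ge q(z-k)$. If $k=i+1$, then $\varepsilon_k=0$ by \eqref{eq_cs}. Otherwise $b_k>q(z-k)\ge0$ and $k>i^*$, so $\varepsilon_k=0$ by \eqref{eq_normal}. Again $Q_z(k)\le0$.
\end{itemize}
Thus \eqref{eq_mono} holds, which completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm_five}: Lower Bounds for Five Users}\label{app_five}
Removing users cannot increase any of the loads, so let $K=5$. A set has \emph{type} $(\xi,i,l)$ if it contains $\xi$, $i$, and $l$ users from $\{1\}$, $\{2,3\}$, and $\{4,5\}$, respectively. Table~\ref{tab_dual} lists the weights used below and the resulting sums.

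\begin{table}[h]
\centering
\caption{Weights for Theorem \ref{thm_five}}\label{tab_dual}
\begin{tabular}{|c|cc|ccc||c|cc|ccc|}\hline
 & \multicolumn{5}{c||}{Part 1} & \multicolumn{6}{c|}{Part 2}\\
$(\xi,i)$ & $p$ & $\beta$ & $l=0$ & $l=1$ & $l=2$ & rank & $p$ & $\beta$ & $l=0$ & $l=1$ & $l=2$\\\hline
$(0,0)$ & -- & 32 & 122 & 77 & 68 & 0 & 16 & 26 & 104 & 69 & 60\\
$(0,1)$ & 18 & 14 & 86 & 68 & 68 & 1 & 16 & 10 & 68 & 57 & 56\\
$(1,0)$ & -- & 14 & 82 & 68 & 68 & 2 & 12 & 6 & 61 & 56 & 57\\
$(0,2)$ & 15 & 2 & 68 & 68 & 74 & 3 & 12 & 2 & 56 & 57 & 60\\
$(1,1)$ & 10 & 4 & 68 & 69 & 74 & 4 & 6 & 0 & 56 & 60 & 64\\
$(1,2)$ & 5 & 2 & 80 & 84 & 90 & 5 & 3 & 0 & 69 & 73 & 77\\\hline
\end{tabular}
\end{table}

\subsection{Part 1}
For $\cT$ of type $(\xi,i,l)$ and $k\in\cT$, define a weight $w(k,\cT)$ as follows. User $1$ has weight $22$ if $l=0$ and $18$ otherwise. Users $2$ and $3$ have weight $p(\xi,i)$. Users $4$ and $5$ have weight $\beta(\xi,i)/l$. The weights do not increase when $\cT$ grows, and $\sum_{k\in\cT}w(k,\cT)\le32$. Since $\cT\subset\cS\cup\{k\}$ in \eqref{eq_deliver}, every scheme in $(\mathfrak A,\mathfrak D)$ satisfies
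\[
32R\ge\sum_\cT\sum_{k\in\cT}w(k,\cT)v_\cT\ge\sum_\cS\gamma_\cS a_\cS,\qquad\gamma_\cS=\sum_{k\notin\cS}w(k,\cS\cup\{k\}).
\]
The columns $l=0,1,2$ list $\gamma_\cS+34\xi+21i+7l$ for each type of $\cS$. All entries are at least $68$. Therefore,
\[
32\RD\ge68-34m_1-21(m_2+m_3)-7(m_4+m_5)=27 .
\]

\subsection{Part 2}
Apply Lemma~\ref{lem_rank} with $n=3$, $\kappa=26$, $p_1\equiv20$, and with the ranks, $p_2=p_3=p$, and $\beta$ from the table. Let $\gamma_\cS$ be the coefficient of $a_\cS$ in \eqref{eq_rank}. The last three columns list $\gamma_\cS+37\xi+16i+4l$, which is at least $56$. Hence
\[
R\ge\frac1{26}\sum_\cS\gamma_\cS a_\cS\ge\frac{56-37m_1-16(m_2+m_3)-4(m_4+m_5)}{26}=\frac{21}{25}.
\]
Equality in the second step requires full caches and a placement supported on the sets $12$, $13$, $14$, $15$, $23$, $245$, $345$. For such a placement, \eqref{eq_acyclic} with an ordering that starts with $4,5,1$ gives
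\[
R\ge(1-m_4)+a_{12}+a_{13}+2a_{23}=(1-m_4)+(2-m_1-m_4-m_5)=\frac{43}{50}.
\]
So the larger of these two linear lower bounds exceeds $21/25$ at every point of the compact set \eqref{eq_place}. Its minimum exceeds $21/25$ and does not depend on $N$. Finally, Theorem~\ref{thm_bound} with $n=5$, $s=3$, and all $c_j=1$ gives $\liminf_{N\to\infty}R^*\ge21/25$. \hfill$\square$

\end{document}
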